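\documentclass[a4paper,USenglish,thm-restate]{lipics-v2021}
\usepackage{amsmath,amssymb,xspace}
\newcommand{\CC}{\textsc{Clique Cover}\xspace}
\newcommand{\TC}{\textsc{Twin Cuts}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\hideLIPIcs
\nolinenumbers

\title{Clique Cover on Unit Disk Graphs without Coordinates, and Its Hardness in Three Dimensions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Clique Cover in Two and Three Dimensions}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{Clique cover, diameter clustering, unit ball graphs}

\begin{document}
\maketitle

\begin{abstract}
\CC on unit ball graphs asks whether $n$ points in $\R^d$ can be split into $k$ clusters of diameter at most one. Koana, Purohit and Simonov solved it in time $2^{O(\sqrt n)}$ for $d=2$ when coordinates are given, and showed that it is as hard as \textsc{3-SAT} for $d=5$.

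We strengthen both results and close the gap between them. For $d=2$, we achieve time $2^{O(\sqrt n)}$ given only the graph. For $d=3$ and $k=4$, we encode a formula of size $s$ by $O(s\log s)$ points, and for $d=4$ and $k=3$ by $O(s)$ points. For fixed $d,k\ge3$ with $(d,k)\neq(3,3)$, time $2^{O(n^{1-\varepsilon})}$ turns out to be achievable for some $\varepsilon>0$ if and only if it is achievable for \textsc{3-SAT}. We solve the remaining case $d=k=3$ in time $2^{O(n^{2/3}\log n)}$.
\end{abstract}

\section{Introduction}

A basic way to cluster points in $\R^d$ is to split them into $k$ parts of diameter at most $D$. After scaling to $D=1$, the admissible parts are the cliques of the \emph{unit ball graph}, in which two points are adjacent if their distance is at most $1$. The task thus becomes \CC: decide whether the vertices of a graph can be partitioned into at most $k$ cliques.

The framework of de Berg et al.~\cite{Berg} solves many problems on unit ball graphs in time $2^{O(n^{1-1/d})}$, often from the graph alone, but it does not cover \CC. Koana, Purohit and Simonov~\cite{KPS} obtained time $2^{O(\sqrt n)}$ for $d=2$. Their algorithm enumerates the separating lines guaranteed by a theorem of Capoyleas, Rote and Woeginger~\cite{CRW}, so it needs coordinates. This is a real restriction, since finding coordinates is NP-hard~\cite{BK}. For \textsc{Maximum Clique}, the same restriction was removed by Raghavan and Spinrad~\cite{RS}.

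On the negative side, Koana et al.\ gave a linear-size reduction from \textsc{3-SAT} to \CC in $\R^5$, building on a construction of Bonamy et al.~\cite{Bonamy} for \textsc{Maximum Clique}. For $d=3$ and $d=4$, their lower bounds leave room for time $2^{O(n^{2/3})}$ and $2^{O(n^{3/4})}$, respectively. We know of no published improvement; see also the recent account in~\cite{MW}.

The lower bounds of~\cite{KPS} are stated under the Exponential Time Hypothesis (ETH), a refutation of which has recently been announced (see~\cite{Bilyk,MIT}). We therefore state our hardness results as unconditional reductions. We interpret them through the weaker \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH,MIT}: for no $\varepsilon>0$ can \textsc{3-SAT} be solved in time $2^{O(s^{1-\varepsilon})}$, where the \emph{size} $s$ counts variables and clauses.

\subparagraph*{Our results.}
First, we remove the need for coordinates in the plane, at no loss in the running time bound.

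\begin{restatable}{theorem}{thmplane}\label{thm:plane}
\CC can be solved in time $2^{O(\sqrt n)}$ on $n$-vertex unit disk graphs, given only the graph.
\end{restatable}

The proof does not use separating lines. We describe a superset of each clique by polylogarithmically many sample vertices, and show that for the right samples the remaining conflicts fall into independent local pieces.

Next, we show that the plane is the last dimension in which an algorithm of this kind can be expected.

\begin{restatable}{theorem}{thmthree}\label{thm:three}
Given a 3-CNF formula of size $s$, one can compute in polynomial time $O(s\log s)$ points in $\R^3$, with rational coordinates of $O(\log s)$ bits, whose unit ball graph can be covered by four cliques if and only if the formula is satisfiable.
\end{restatable}

Under SH, this raises the lower bound on the exponent of $n$ in $\R^3$ from $2/3$ to $1$. One more dimension lets us save both the logarithm and one clique, so the five-dimensional reduction of~\cite{KPS} has a full counterpart in $\R^4$.

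\begin{restatable}{theorem}{thmfour}\label{thm:four}
Given a 3-CNF formula of size $s$, one can compute in polynomial time $O(s)$ points in $\R^4$, with rational coordinates of $O(\log s)$ bits, whose unit ball graph can be covered by three cliques if and only if the formula is satisfiable.
\end{restatable}

Finally, we classify all pairs $(d,k)$. The case $k\le2$ is bipartiteness testing, and the case $d\le2$ is covered by Theorem~\ref{thm:plane}.

\begin{restatable}{theorem}{thmclass}\label{thm:class}
The following hold for \CC on $n$-vertex unit ball graphs in $\R^d$, whether or not coordinates of polynomial bit-length are given.
\begin{enumerate}
\item For $d=k=3$, the problem can be solved in time $2^{O(n^{2/3}\log n)}$.
\item Fix $d\ge3$, and let $k$ be part of the input, or fixed with $k\ge3$ and $(d,k)\ne(3,3)$. The problem can be solved in time $2^{O(n^{1-\varepsilon})}$ for some $\varepsilon>0$ if and only if SH fails.
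\end{enumerate}
\end{restatable}

Thus, under SH, neither the dimension nor the number of cliques can be lowered in Theorem~\ref{thm:three} or Theorem~\ref{thm:four}. We do not settle whether the logarithmic factor in the size bound of Theorem~\ref{thm:three} is necessary, and we do not claim that the exponent $2/3$ for $d=k=3$ is optimal.

\section{Preliminaries}

\paragraph*{Far pairs and lists.}
Two points are \emph{far} if their distance exceeds $1$, and \emph{close} otherwise. The far pairs form the \emph{far graph}, the complement of the unit ball graph $G$. Clique covers of $G$ are proper colorings of the far graph. We write $[n]=\{1,\dots,n\}$, and $B_G(v,r)$ for the set of vertices within graph distance $r$ of $v$ in $G$.

A \emph{list instance} on $G$ is a family $(V_a)$ of vertex sets indexed by \emph{colors}. A \emph{solution} is a partition of $V(G)$ into possibly empty cliques $C_a\subseteq V_a$. A far pair is \emph{$a$-active} if it lies in $V_a$. The pairs that are $a$-active for some $a$ form the \emph{active graph} on $V(G)$. An instance has a solution if and only if its restriction to each component of the active graph has one.

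As in~\cite{Berg}, we localize the problem by a maximal independent set.

\begin{lemma}\label{lem:local}
Fix $d$, and let $c$ be such that a ball of radius $2$ in $\R^d$ can be partitioned into $c$ sets of diameter at most $1$. Let $I$ be a maximal independent set of a unit ball graph $G$ in $\R^d$. For each color $a=(x,j)\in I\times[c]$, put $W_a=B_G(x,2)$ and call $x$ its \emph{center}. Then $(W_a)$ has a solution whose nonempty classes form a minimum clique cover. Every Euclidean ball of constant radius meets $O(1)$ sets $W_a$; in particular, $\sum_a|W_a|=O(n)$.
\end{lemma}
\begin{proof}
Assign each clique of a minimum cover to some $x\in I$ such that $B_G(x,1)$ meets it. The union of the cliques assigned to $x$ lies in $B_G(x,2)$, so it can be repartitioned into $c$ cliques. By minimality, at most $c$ cliques are assigned to $x$. The last claim holds because the points of $I$ are pairwise far.
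\end{proof}

\paragraph*{Induced minors and treewidth.}
An \emph{induced minor} is obtained by deleting vertices and contracting edges. The next theorem extends a result of Lee~\cite{Lee} on string graphs.

\begin{theorem}[Korhonen and Lokshtanov~\cite{KL}]\label{thm:KL}
For every fixed graph $H$, graphs with $m$ edges and no induced minor $H$ have treewidth $O(\sqrt m)$.
\end{theorem}

The bound is stated in~\cite{KL} for balanced separators; it passes to treewidth by~\cite{DN}. It applies to intersection graphs of disks, which, like all string graphs, exclude the $1$-subdivision of $K_5$. For a graph of treewidth $w$, a tree decomposition of width $O(w)$ can be computed in time $2^{O(w)}n^{O(1)}$~\cite{Kor}.

\section{Subexponential algorithm for unit disks without coordinates}

\thmplane*

Fix a representation of $G$, to be used only in the analysis. After shrinking it slightly and perturbing it, the points are distinct and no two segments between them are parallel.

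For $W\subseteq V(G)$, let $\ell(W)=\lceil\log_2(|W|+2)\rceil$. A \emph{test on $W$} is a sequence $R$ of at most $200\,\ell(W)$ vertices of $W$ with a threshold $j\in[|R|]$. It \emph{rejects} the vertices that are far from at least $j$ entries of $R$. For a constant $\kappa$, let $\F_\kappa(W)$ consist of $\emptyset$ and all sets obtained from $W$ by deleting the vertices rejected by a collection of at most $\kappa\,\ell(W)$ tests on $W$. This family can be listed from the graph alone, and
\[|\F_\kappa(W)|\le 2^{O(\ell(W)^3)}.\]

The following lemma combines a greedy step in the style of Kleitman and Winston~\cite{KW} with sampling. Its point is that the algorithm need not know the set $S$.

\begin{lemma}\label{lem:thin}
Let $C\subseteq V\subseteq W$, where $C$ is a clique, and let $S\subseteq V$. There are at most eight tests on $W$, none rejecting a vertex of $C$, with the following property. If $V'$ is the set of unrejected vertices of $V$, then each vertex of $V'$ is far from at most $|S|/4$ vertices of $S\cap V'$.
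\end{lemma}
\begin{proof}
While some $x\in C$ is far from more than $|S|/8$ unrejected vertices of $S$, use the test $R=(x)$, $j=1$. This happens at most seven times. Let $S_1$ be the unrejected part of $S$, and let $X$ be the set of vertices of $W$ that are far from more than $|S|/4$ vertices of $S_1$. If $X=\emptyset$, we are done.

Otherwise, let $\phi(v)$ be the fraction of $S_1$ that is far from $v$. Each value of $\phi$ on $X$ exceeds each value on $C$ by more than $1/8$. Sample $r=200\,\ell(W)$ vertices of $S_1$ uniformly and independently. As $2|W|e^{-r/128}<1$, Hoeffding's inequality gives a sample $R$ that estimates $\phi(v)$ with error below $1/16$ for all $v\in W$. With a suitable threshold, $R$ rejects all of $X$ and nothing in $C$.
\end{proof}

Consider a list instance $(W_a)$ with a solution $(C_a)$. Starting from $V_a=W_a$, we shrink each $V_a$ by tests on $W_a$, always keeping $C_a\subseteq V_a$.

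\begin{lemma}\label{lem:elim}
At any stage, each of the following can be achieved, and persists under further shrinking.
\begin{enumerate}
\item Let $X,Y\subseteq\R^2$ be such that every point of $X$ is far from every point of $Y$. After $O(\ell(W_a))$ tests on $W_a$, the set $V_a$ misses $X$ or misses $Y$.
\item Let $a,b$ be colors, possibly equal, and let $u\neq0$ be a vector. Call $p$ \emph{bad} if there are an $a$-active pair $pq$ and a $b$-active pair $pq'$ such that $u$ is a nonnegative combination of $q-p$ and $q'-p$. After $O(\ell(W_a\cap W_b))$ tests on $W_a$ and $W_b$, no vertex is bad.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, apply Lemma~\ref{lem:thin} to $V_a$ with $S=V_a\cap Y$. Afterwards $V_a\cap X=\emptyset$ or $|V_a\cap Y|\le|S|/4$. Repeat.

For the second item, let $S\subseteq V_a\cap V_b$ be the set of bad vertices. Apply Lemma~\ref{lem:thin} with this $S$ to $V_a$, and also to $V_b$ if $b\ne a$. Let $S'\subseteq S$ be the new set of bad vertices. If it is nonempty, choose $p\in S'$ maximizing $u\cdot p$, with witnesses $q,q'$. Each $p'\in S'$ satisfies $u\cdot(p'-p)\le0$, so $(x-p)\cdot(p'-p)\le0$ for some $x\in\{q,q'\}$. Then $\|x-p'\|\ge\|x-p\|>1$. Thus every vertex of $S'$ is far from $q$ or $q'$, and $|S'|\le|S|/4+|S|/4$. Repeat.
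\end{proof}

Take at least two lines through the origin, none parallel to a segment between vertices. They cut the plane into open \emph{sectors}. Apply the second item to both directions of each line and to all $a,b$ with $W_a\cap W_b\ne\emptyset$. Since no three vertices are collinear, the vectors from a vertex to its active neighbors then lie in a single sector. The two ends of an active pair have opposite sectors, which gives the following property.
\begin{quote}
$(\ast)$ Every component $K$ of the active graph with at least one edge has a bipartition $(K^-,K^+)$ and a sector $\sigma$ such that $q-p\in\sigma$ for all active pairs $pq$ with $p\in K^-$ and $q\in K^+$.
\end{quote}
We use $(\ast)$ twice: to solve local instances, and to split the problem into such instances.

\begin{lemma}\label{lem:quasi}
A list instance with a constant number of colors on an $n$-vertex unit disk graph can be decided in time $2^{O(\log^4n)}$ without coordinates.
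\end{lemma}
\begin{proof}
Let the instance $(W_a)$ have $m$ active pairs. The case $m\le1$ is trivial. Otherwise, for a large enough constant $\kappa$, try all choices $V_a\in\F_\kappa(W_a)$ for which every active component has at most $\lceil m/2\rceil$ edges, and solve the components recursively. Accept if all components are solvable for some choice. This is sound. The recursion has depth $O(\log n)$ and degree $2^{O(\log^3n)}$.

For completeness, choose two lines such that each pair of opposite sectors contains the directions of at most $\lceil m/2\rceil$ active pairs. If a solution exists, then $(\ast)$ for these lines gives a choice that is tried and preserves the solution.
\end{proof}

\begin{lemma}\label{lem:split}
There is a constant $\kappa$ such that for the instance $(W_a)$ of Lemma~\ref{lem:local} with $d=2$, and any solution $(C_a)$, there are sets $V_a\in\F_\kappa(W_a)$ as follows. We have $C_a\subseteq V_a$, and $V_a=\emptyset$ whenever $C_a=\emptyset$. Moreover, the active component of each vertex $v$ lies in $B_G(v,6)$.
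\end{lemma}
\begin{proof}
Let $c'$ be a constant bounding the number of sets $W_a$ that meet a disk of radius $1$. Fix $\eta\in(0,1)$ with $c'(4\sqrt\eta+4\eta)<1/2$.

Tile the plane by squares of diameter $\eta/2$. For each $a$, apply the first item of Lemma~\ref{lem:elim} to all pairs of squares that meet $W_a$ and satisfy its hypothesis. Afterwards each $V_a$ has diameter at most $1+\eta$. Then establish $(\ast)$ for $O(1)$ sectors of angle at most $\eta$. Each $W_a$ meets $O(1)$ squares and $O(1)$ other sets $W_b$, so we use $O(\ell(W_a))$ tests on it. Finally, set $V_a=\emptyset$ whenever $C_a=\emptyset$.

Let $K$ and $\sigma$ be as in $(\ast)$, and let $u\in\sigma$ be a unit vector. Each active pair $pq$ with $p\in K^-$ satisfies $\|q-p-u\|\le2\eta$. Hence two vertices of $K^-$ with a common active neighbor are at distance at most $4\eta$. Next, let $pq$ and $p'q'$ be $a$-active for the same $a$, with $p,p'\in K^-$. Both $\|q-p'\|$ and $\|q'-p\|$ are at most $1+\eta$, so $\|u\pm(p-p')\|\le1+3\eta$. The parallelogram law yields $\|p-p'\|\le4\sqrt\eta$.

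Fix $p\in K^-$, and let $D$ be the set of distances at most $1$ from $p$ to vertices of $K^-$. By the last bound, $D$ is covered by $c'$ intervals of length $4\sqrt\eta$. Suppose that some vertex of $K^-$ is at distance more than $1/2$ from $p$. Following an active path to it shows that $D$ meets $[y-4\eta,y]$ for every $y\in[0,1/2]$. This contradicts the choice of $\eta$.

So $K^-$ is a clique, and by symmetry so is $K^+$. The ends of an active pair lie in a common $W_a$, hence at distance at most $4$ in $G$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Compute $(W_a)$ as in Lemma~\ref{lem:local}, and take $\kappa$ from Lemma~\ref{lem:split}. Call a choice of sets $V_a\in\F_\kappa(W_a)$ \emph{good at $v$} if the active component of $v$ lies in $B_G(v,6)$ and the restriction of $(V_a)$ to it has a solution. By Lemmas~\ref{lem:local} and~\ref{lem:split}, the clique cover number is the least number of nonempty sets in a choice that is good at every vertex.

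Goodness at $v$ depends only on the $O(1)$ colors with center in $B_G(v,8)$, and Lemma~\ref{lem:quasi} decides it in time $2^{O(\log^4n)}$. We have thus obtained a minimum-cost constraint satisfaction problem, with one variable of domain $\F_\kappa(W_a)$ for each color $a$ and one constraint for each vertex.

We handle the domain sizes by the blow-up used in~\cite{Berg}. Let the graph $J$ have $w_a=\lceil\log_2|\F_\kappa(W_a)|\rceil$ copies of each color $a$, where two copies are adjacent if their centers are at distance at most $16$ in $G$. Placing a disk of radius $8$ at the center of each copy gives a disk graph containing $J$. Each color interacts with $O(1)$ colors in this disk graph, so its number of edges is
\[O\Bigl(\sum_a w_a^2\Bigr)=O\Bigl(\sum_a\ell(W_a)^6\Bigr)=O\Bigl(\sum_a|W_a|\Bigr)=O(n).\]
By Theorem~\ref{thm:KL}, we can compute a tree decomposition of $J$ of width $O(\sqrt n)$ in time $2^{O(\sqrt n)}$. In each bag, keep the colors all of whose copies are present. The bags keeping a given color form a subtree. The colors of each constraint blow up to a clique of $J$, so they are kept in a common bag. The colors kept in one bag have at most $\prod2^{w_a}=2^{O(\sqrt n)}$ joint values. Standard dynamic programming over these values finds the optimum in time $2^{O(\sqrt n)}$.
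\end{proof}

\section{Near-exponential lower bound for $d=3$}

\thmthree*

We first lay out the formula on a constant number of pages, then turn it into two coupled planar cut problems, and finally realize these by points. Two sets of integers \emph{cross} if there are $x<y<x'<y'$ with $x,x'$ in one set and $y,y'$ in the other. A family is \emph{noncrossing} if no two of its members cross.

\subparagraph*{Pages.}
For a CNF formula on variables $x_1,\dots,x_N$, a \emph{page} is a set of nonempty clauses in which each variable occurs at most once, and whose sets of variable indices are noncrossing. The next lemma is a variant of the known fact that logarithmic subdivisions of graphs have book embeddings with few pages~\cite{EM}.

\begin{lemma}\label{lem:pages}
A 3-CNF formula of size $s$ can be converted in polynomial time into an equisatisfiable formula with $O(s\log s)$ variables whose clauses are partitioned into $14$ pages.
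\end{lemma}
\begin{proof}
Number the variables from $0$. Let layer $0$ list all literal occurrences, clause by clause. For $t=1,\dots,\lceil\log_2s\rceil$, obtain layer $t$ by stably sorting layer $t-1$ on the $t$-th least significant bit of the variable number. In the last layer, the occurrences of each variable are consecutive.

Create a new variable for each occurrence in each layer. Order them layer by layer, writing the odd layers backwards. Impose the original clauses on layer $0$; they form one page. Require that the copies of an occurrence in layers $t-1$ and $t$ be equal. For a fixed $t$ and a fixed value of the sorting bit these pairs are nested. Grouping them by that value and the parity of $t$ gives four noncrossing matchings. Finally, require that consecutive occurrences of the same variable in the last layer be equal. This takes two more noncrossing matchings. Each matching of equalities takes two pages, so we use $13$ pages, and we add an empty one.
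\end{proof}

\subparagraph*{Two coupled cuts.}
An instance of \TC consists of an integer $m\ge2$, four noncrossing families $E_1^+,E_1^-,E_2^+,E_2^-$ of two-element subsets of $\{0,\dots,m\}$, and a set of \emph{gates} $g\in\{0,\dots,m-1\}$. A function $f$ \emph{cuts} $g$ if $f(g)\ne f(g+1)$. We ask for $f_1,f_2\colon\{0,\dots,m\}\to\{0,1\}$ such that
\begin{description}
\item[(a)] $f_j(0)=0$ and $f_j(m)=1$ for $j=1,2$;
\item[(b)] $f_j$ is constant on each pair in $E_j^+\cup E_j^-$ for $j=1,2$;
\item[(c)] no gate is cut by both functions.
\end{description}

\begin{lemma}\label{lem:cuts}
A formula with $N$ variables and $14$ pages can be converted in polynomial time into an equivalent instance of \TC with $m=56N$.
\end{lemma}
\begin{proof}
The function $f_1$ will carry an assignment, and $f_2$ will select a literal in each clause. Put $L=4N$. For $r\in[14]$, let $\pi_r(y)=(r-1)L+y$ if $r$ is odd, and $\pi_r(y)=rL-y$ if $r$ is even. Thus $\pi_r$ maps $[0,L]$ onto the $r$-th \emph{block} $[(r-1)L,rL]$.

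\proofsubparagraph{The assignment.}
For $r\in[13]$ and $y\in[L-1]$, put $\{\pi_r(y),\pi_{r+1}(y)\}$ into $E_1^+$ if $r$ is odd, and into $E_1^-$ otherwise. For each $r$ these pairs are nested. So far $E_1^-$ avoids the first and last blocks. Add to it $\{0,\pi_1(4i-3)\}$ and $\{\pi_{14}(4i-1),m\}$ for all $i\in[N]$. Both families are noncrossing. Conditions (a) and (b) force $f_1(\pi_r(4i-3))=0$ and $f_1(\pi_r(4i-1))=1$. The value $f_1(\pi_r(4i-2))$ is independent of $r$ and otherwise free; we regard it as the value of $x_i$.

\proofsubparagraph{The gates.}
For each occurrence of $x_i$ on page $r$, create a gate $g$. The set $\{g,g+1\}$ is $\{\pi_r(4i-2),\pi_r(4i-1)\}$ if the occurrence is positive, and $\{\pi_r(4i-3),\pi_r(4i-2)\}$ if it is negative. Then $f_1$ cuts $g$ exactly when the literal is false. Call the intervals $[4t,4t+4]\subseteq[0,m]$, $t\in\mathbb Z$, \emph{cells}. Each set $\{g,g+1\}$ lies in the interior of a cell, and each cell has at most one gate. The sets of cells used by different clauses do not cross.

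\proofsubparagraph{The selection.}
Consider a clause with gates $g_1<\dots<g_h$. Let $\lambda$ be the left end of the cell of $g_1$, and $\rho$ the right end of the cell of $g_h$. Put into $E_2^+$ the pairs $\{g_i+1,g_{i+1}\}$ for $i<h$, the pair $\{g_h+1,\rho\}$, and, if $\lambda>0$, the pair $\{\lambda,\rho\}$. Put $\{0,g_1\}$ into $E_2^-$. After doing this for all clauses, add to $E_2^-$ the pair $\{4t,4t+4\}$ for each cell with $t\ge1$ that does not contain the first gate of a clause.

The family $E_2^-$ is noncrossing, since none of its short pairs encloses a first gate. In $E_2^+$, the pairs of one clause do not cross. A crossing between pairs of different clauses would give a crossing between their sets of cells.

Each positive multiple of $4$ below $m$ is paired with a larger multiple of $4$. Hence (a) and (b) for $f_2$ say exactly that $f_2(0)=0$, that $f_2=1$ on the positive multiples of $4$, and that every clause satisfies
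\[f_2(g_1)=0,\qquad f_2(g_i+1)=f_2(g_{i+1})\ \ (i<h),\qquad f_2(g_h+1)=1.\]
So $f_2$ must cut a gate of every clause, and it can be chosen to cut exactly one prescribed gate of every clause. Condition (c) says that the literals of these gates are true.
\end{proof}

\subparagraph*{Embedding.}
The noncrossing property enters the geometry through the following lifting, a form of the standard lifting of a polygon dissection to a convex surface.

\begin{lemma}\label{lem:lift}
Let $E$ be a noncrossing family of pairs from $\{0,\dots,m\}$. One can compute in polynomial time a function $h\colon\{0,\dots,m\}\to\mathbb Z$ and integer polynomials $q_e$ of degree at most $2$, for $e\in E$, such that $q_e(i)\le h(i)$, with equality if and only if $i\in e$. All values and coefficients have magnitude $m^{O(1)}$.
\end{lemma}
\begin{proof}
For $e=\{i,i'\}$ let $p_e(x)=(x-i)(x-i')$, and put $h=\sum_{e\in E}|p_e|$. If $e'\ne e$, then $p_{e'}$ does not take strictly opposite signs on the two elements of $e$. So there is $\sigma_{ee'}\in\{\pm1\}$ with $\sigma_{ee'}p_{e'}=|p_{e'}|$ on $e$. Put $q_e=\sum_{e'\ne e}\sigma_{ee'}p_{e'}$. Then $h-q_e\ge|p_e|$ everywhere, and $h=q_e$ on $e$.
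\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemmas~\ref{lem:pages} and~\ref{lem:cuts}, it suffices to encode \TC by $O(m)$ points. Each $f_j$ will be a $2$-coloring of points near a short circular arc. The circle lies on two unit spheres, and points near their centers enforce $E_j^+$ and $E_j^-$. The two arcs use disjoint pairs of colors, and points near the origin enforce the gates.

\proofsubparagraph{Base points.}
Let $O$ be the origin and $\mathbf e=(0,0,1)$. Put
\begin{gather*}
A=(1,0,0),\qquad Z^\pm=\tfrac1{11}(4,\pm6,\pm6),\qquad T^\pm=A+u^\pm,\\
u^\pm=(-\cos\alpha,\pm\sin\alpha,0),\qquad v^\pm=(\sin\alpha,\pm\cos\alpha,0).
\end{gather*}
The points $O,T^\pm,Z^\pm$ are at distance exactly $1$ from $A$. Moreover, $Z^+$ and $Z^-$ are far, and $\|Z^\pm\|<1$. Since $T^\pm\to O$ as $\alpha\to0$, we can fix a small $\alpha>0$, with rational sine and cosine, such that $O,T^+,T^-$ are at distance less than $1$ from each other and from $Z^+$ and $Z^-$.

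Let $Q$ be, for the moment, the half-turn $(x_1,x_2,x_3)\mapsto(-x_1,-x_2,x_3)$. Each of $Z^+,Z^-$ is far from each of $QZ^+,QZ^-$, since some coordinate differs by $12/11$. Every $X\in\{A,T^\pm,Z^\pm\}$ has a positive first coordinate, so $X$ is far from $QA$, and $QX$ is far from $A$. These inequalities are strict. Now fix $Q$ to be a rational rotation about the $x_3$-axis that is near enough to the half-turn to preserve them, but differs from it. Then $A$ and $QA$ are linearly independent.

\proofsubparagraph{The points.}
Let $\delta=m^{-K}$ for a sufficiently large integer constant $K$. We construct \emph{side} $j$ for $j=1,2$. Apply Lemma~\ref{lem:lift} to $E_j^+$ and $E_j^-$ separately, obtaining $h^+,h^-$ and polynomials $q_e$. As $u^+,u^-$ are linearly independent, there is $w_i\perp\mathbf e$ with $2u^+\cdot w_i=h^+(i)$ and $2u^-\cdot w_i=h^-(i)$. Side $j$ has \emph{spine points}
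\[a_i=A+\delta i\,\mathbf e-\frac{\delta^2i^2}{2\cos\alpha}A+\delta^3w_i\qquad(0\le i\le m)\]
and two \emph{anchors} $z^+=Z^++\frac\delta2\mathbf e$ and $z^-=Z^-+\delta(m-\frac12)\mathbf e$. For each sign and each $e\in E_j^\pm$, write $q_e(x)+\frac12=\beta_0+\beta_1x+\beta_2x^2$, put $\tau=\beta_2\cot\alpha$, and add the \emph{page point}
\[t_e=A+\Bigl(1-\frac{\delta^2\tau^2}2+\frac{\delta^3\beta_0}2\Bigr)u^\pm+\delta\tau\,v^\pm-\frac{\delta^2\beta_1}2\,\mathbf e.\]
We leave side $1$ in place and rotate side $2$ by $Q$.

Let $\mu=1/\cos\alpha-1>0$. For each gate $g$, put $y=g+\frac12$ and add the \emph{gate point}
\[b_g=-\delta\mu y\,\mathbf e+\delta^2w,\quad\text{where }w\perp\mathbf e\text{ and }2A\cdot w=2(QA)\cdot w=\mu(1+\mu)y^2-\mu.\]

A noncrossing family has at most $2m$ pairs, being the edge set of an outerplanar graph, so there are $O(m)$ points. Every coordinate is a polynomial of degree at most $3$ in $\delta$, whose coefficients are rationals of magnitude $m^{O(1)}$ with bounded denominators. Hence it has $O(\log m)$ bits.

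\proofsubparagraph{Distances.}
Write $O^*(\delta^r)$ for a term of magnitude at most $m^{O(1)}\delta^r$, with constants independent of $K$. Each point is within $O^*(\delta)$ of its base point, so the strict inequalities between base points carry over. It remains to compare the spine points with the other points of their side and with the gate points.

For the anchors,
\[\|z^+-a_i\|^2=1+\tfrac{12}{11}\delta\bigl(\tfrac12-i\bigr)+O^*(\delta^2),\qquad
\|z^--a_i\|^2=1+\tfrac{12}{11}\delta\bigl(i-m+\tfrac12\bigr)+O^*(\delta^2).\]
For a page point, we have $\|t_e-A\|^2=1+\delta^3\beta_0+O^*(\delta^4)$ and $\|a_i-A\|^2=\delta^2i^2+O^*(\delta^4)$, while
\[2(t_e-A)\cdot(a_i-A)=\delta^2i^2+\delta^3\bigl(h^\pm(i)-\beta_1i-\beta_2i^2\bigr)+O^*(\delta^4).\]
Therefore
\[\|t_e-a_i\|^2=1+\delta^3\bigl(q_e(i)+\tfrac12-h^\pm(i)\bigr)+O^*(\delta^4).\]
For a gate point and a spine point of side $1$,
\begin{align*}
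\|b_g-a_i\|^2&=1+\delta^2\bigl((i+\mu y)^2-(1+\mu)i^2-2A\cdot w\bigr)+O^*(\delta^3)\\
&=1+\delta^2\mu\bigl(1-(i-y)^2\bigr)+O^*(\delta^3).
\end{align*}
The same holds for side $2$, since $Q$ fixes $\mathbf e$ and $(QA)\cdot w=A\cdot w$.

In each of these four squared distances, the coefficient of the leading correction is bounded away from zero. For large $K$, the far pairs among one side and the gate points are therefore \emph{exactly}
\begin{equation}\label{eq:far}
z^+z^-,\qquad z^+a_0,\qquad z^-a_m,\qquad t_ea_i\ \ (i\in e),\qquad b_ga_g,\qquad b_ga_{g+1}.
\end{equation}
In addition, the four anchors are pairwise far, and every spine point is far from all points of the other side.

\proofsubparagraph{Correctness.}
We use the four colors $(j,x)\in\{1,2\}\times\{0,1\}$. Let $f_1,f_2$ be a solution. On side $j$, color $z^+$ with $(j,1)$, $z^-$ with $(j,0)$, $a_i$ with $(j,f_j(i))$, and $t_e$ with $(j,1-f_j(i))$ for $i\in e$. For each gate $g$, choose $j$ such that $f_j$ does not cut $g$, and color $b_g$ with $(j,1-f_j(g))$. The two sides share no color, so by~\eqref{eq:far} this is a proper coloring of the far graph.

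Conversely, take a proper $4$-coloring, and name the colors so that the anchors are colored as above. The spine points of side $j$ are far from both anchors of the other side, so their colors have the form $(j,f_j(i))$. The pairs $z^+a_0$ and $z^-a_m$ give (a). In particular, each spine uses both of its colors. A page point of side $j$ is far from the other spine, so it also has one of the colors $(j,0),(j,1)$. Its two far neighbors on its own spine must both have the other one, which gives (b). Finally, if both functions cut $g$, then $b_g$ is far from points of all four colors. This gives (c).
\end{proof}

\section{Linear-size reduction for $d=4$}

\thmfour*

We use two orthogonal circles, antipodal pairs and small shifts, as in~\cite{Bonamy,KPS}. In~\cite{KPS}, both points of an antipodal pair are far from the same special vertex, which is achieved with a fifth coordinate. Our gadget forbids different colors at the two points, and this can be done in $\R^4$.

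\begin{proof}
By the standard linear-size reduction, we may start from \textsc{3-Coloring} on a graph with $O(s)$ vertices and edges. We express it by variables over $\mathbb Z_3$, \emph{unary} constraints $y\ne a$, and \emph{binary} constraints $\neg(y=a\wedge y'=a+1)$. Each vertex is a variable. For each edge $vv'$ and each $a\in\mathbb Z_3$, add a new variable $y$ with the constraints
\[y\ne a,\qquad\neg(v=a\wedge y=a+1),\qquad\neg(y=a+2\wedge v'=a).\]
A value for $y$ exists exactly when we do not have $v=v'=a$. Number the variables $y_1,y_2,\dots$, number the constraints as well, and let $M=O(s)$ bound both counts.

\proofsubparagraph{Embedding.}
Write $\R^4=\R^2\times\R^2$, $e(\theta)=(\cos\theta,\sin\theta)$ and $\theta_a=2\pi a/3$. Let $\delta=1/(KM)$ for a large constant $K$, and let $r=\frac12+\delta^3$. Define $\rho=\frac{\sqrt3}2+O(\delta^2)$ as the positive root of $r^2+\rho^2+\delta^4+2\rho\delta^2\cos(\delta/2)=1$. Put
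\[z_a=\bigl(\tfrac35e(\theta_a),\tfrac12e(0)\bigr),\qquad w_i=\bigl(0,\rho\,e(\delta i)\bigr),\qquad t(\theta,i)=\bigl(r\,e(\theta),-\delta^2e(\delta i)\bigr).\]
Take the three anchors $z_a$, and the point $w_i$ for each variable $y_i$. If the $j$-th constraint is $y_i\ne a$, add the point $t(\theta_a+\delta j,i)$. If it is $\neg(y_i=a\wedge y_{i'}=a+1)$, add the two points $t(\theta_a-\frac\pi6+\delta j,i)$ and $t(\theta_a+\frac{5\pi}6+\delta j,i')$.

The anchors are pairwise far, as $\frac35\sqrt3>1$. For large $K$, the points $w_i$ are at distance less than $3/4$ from each other and from the anchors. Next,
\[\|t(\theta,i)-w_{i'}\|^2=1+2\rho\delta^2\bigl(\cos(\delta(i-i'))-\cos(\delta/2)\bigr),\]
so this pair is far exactly when $i=i'$. The two points of a binary constraint are at distance at least $2r>1$. For points of different constraints, the difference of the angles $\theta$ is at least $\delta$ away from $\pi$ modulo $2\pi$. Their squared distance is thus at most
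\[4r^2\cos^2(\delta/2)+4\delta^4=1-\delta^2/4+O(\delta^3)<1.\]
Finally,
\[\|t(\theta,i)-z_a\|^2=0.86-0.6\cos(\theta-\theta_a)+O(\delta^2).\]
The main term is at most $0.86$ for angles up to $\pi/2$, and at least $1.16$ for angles from $2\pi/3$ to $\pi$. The offsets $\delta j\le1/K$ change it by $O(1/K)$.

All squared distances differ from $1$ by $\Omega(\delta^4)$, so rounding the coordinates to $O(\log s)$ bits preserves the graph.

\proofsubparagraph{Correctness.}
In a $3$-coloring of the far graph we may assume that $z_a$ has color $a$. Read the color of $w_i$ as the value of $y_i$. The anchors force the point of a unary constraint $y_i\ne a$ to have color $a$, so it can be colored exactly when the constraint holds. For a binary constraint, the anchors leave the colors $\{a,a+2\}$ for the first point and $\{a+1,a+2\}$ for the second. If $y_i=a$ and $y_{i'}=a+1$, both are forced to $a+2$, which is impossible. Otherwise one of them can avoid $a+2$, and the other takes any color left for it. Points of different constraints are close, so these choices are independent.
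\end{proof}

\section{Classification for $d\ge3$}

\thmclass*

We need two lemmas. The first is the usual branching on high degrees, which Bonnet and Rz\k{a}\.zewski~\cite{BR} combined with separators to $3$-color string graphs.

\begin{lemma}\label{lem:branch}
Let $(W_a)$ be a list instance with $\sum_a|W_a|=O(n)$, and let $\Delta\in[n]$. In time $n^{O(n/\Delta)}$ one can list instances $(V_a)$ with $V_a\subseteq W_a$ such that every solution of $(W_a)$ solves one of them, and in each of them every vertex is in fewer than $\Delta$ $a$-active pairs for each $a$.
\end{lemma}
\begin{proof}
While some $v\in V_a$ is far from at least $\Delta$ vertices of $V_a$, branch: delete from $V_a$ either $v$ or all those vertices. Each root-to-leaf path has $O(n)$ steps, of which $O(n/\Delta)$ are of the second kind.
\end{proof}

The second lemma adapts Swanepoel's proof that diameter graphs in $\R^3$ embed in the projective plane~\cite{Swa}.

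\begin{lemma}\label{lem:minor}
Let $H$ be obtained from $K_7$ by replacing each edge with a path of length $6$. No far graph of points in $\R^3$ has $H$ as an induced minor.
\end{lemma}
\begin{proof}
Suppose otherwise, and delete all points outside the branch sets. Let $N(p)$ and $N[p]$ be the open and closed neighborhoods in the remaining far graph. Let $K_p$ be the cone of nonnegative combinations of the vectors $q-p$ with $q\in N(p)$.

We first show that
\begin{equation}\label{eq:cone}
\|x-(p+u)\|<1\quad\text{if $u\in K_p$, $\|u\|=1$, and $x\in\R^3$ is close to all of $N[p]$.}
\end{equation}
Take $p$ as the origin. For $q\in N(p)$, the unit vector $\hat q=q/\|q\|$ is interior to the segment $pq$. Strict convexity of the ball gives $\|x-\hat q\|<1$, that is, $2x\cdot\hat q>\|x\|^2$. Write $u=\sum\lambda_q\hat q$ with $\lambda_q\ge0$. Then $\sum\lambda_q\ge1$, so $2x\cdot u>\|x\|^2$, which is~\eqref{eq:cone}.

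Now let $p,p'$ be at distance at least $4$ in the far graph, so that all of $N[p]$ is close to all of $N[p']$. Let $u\in K_p$ be a unit vector. If $u\in K_{p'}$, then~\eqref{eq:cone} gives $\|u\pm(p-p')\|<1$ for both signs, which is impossible. If $-u\in K_{p'}$, note that $p+u$ is close to all of $N[p']$ by~\eqref{eq:cone}. Applying~\eqref{eq:cone} at $p'$ gives $\|p-p'+2u\|<1$, which is impossible because $\|p-p'\|\le1$.

Let $\Omega_p$ be the subset of the projective plane formed by the lines spanned by nonzero nonnegative combinations of at most two vectors $q-p$, $q\in N(p)$. It is a connected finite union of possibly degenerate segments. The sets $\Omega_p$ and $\Omega_{p'}$ meet if $p,p'$ are far. By the previous paragraph, they are disjoint if $p,p'$ are at distance at least $4$ in the far graph.

For a vertex $v$ of $K_7$, let $U_v$ be the union of the $\Omega_p$ over the branch sets of $v$ and of its neighbors in $H$. For an edge $e$ of $K_7$, define $U_e$ likewise from the three middle vertices of its path. These are connected subgraphs of the finite embedded graph formed by all segments. Two of them meet exactly when they belong to an edge and one of its ends. So $K_7$ is a minor of a graph in the projective plane. But by Euler's formula, a simple graph on seven vertices in that surface has at most $18$ edges.
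\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For the first item, apply Lemma~\ref{lem:branch} with $W_1=W_2=W_3=V(G)$ and $\Delta=\lceil n^{1/3}\rceil$. Simplify each resulting instance exhaustively as follows. If a vertex lies in no $V_a$, discard the instance. If it lies in exactly one $V_a$, delete its far neighbors from $V_a$ and remove the vertex from the graph. Every remaining vertex lies in at least two of the three sets, so every remaining far pair is active. The remaining far graph therefore has $O(n\Delta)$ edges. By Lemma~\ref{lem:minor} and Theorem~\ref{thm:KL}, its treewidth is $O(n^{2/3})$, and dynamic programming solves the instance in time $2^{O(n^{2/3})}$. The total time is $2^{O(n^{2/3}\log n)}$.

For the second item, we can increase $d$ by appending zero coordinates, and increase $k$ by adding points far from all others. By Theorems~\ref{thm:three} and~\ref{thm:four}, time $2^{O(n^{1-\varepsilon})}$ in any of the listed cases gives time $2^{O((s\log s)^{1-\varepsilon})}$ for \textsc{3-SAT}, so SH fails.

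Conversely, suppose that \textsc{3-SAT} can be solved in time $2^{O(s^{1-\varepsilon})}$ with $0<\varepsilon<1$. Given $G$ and any $k$, apply Lemma~\ref{lem:local}, and then Lemma~\ref{lem:branch} with $\Delta=\lceil n^\varepsilon\rceil$. For each resulting instance, take a variable $z_a$ for each color and a variable $y_{v,a}$ for each $v\in V_a$. Impose $\bigvee_ay_{v,a}$ for each vertex $v$, the clause $\neg y_{p,a}\vee\neg y_{q,a}$ for each $a$-active pair $pq$, and all implications $y_{v,a}\to z_a$. Express $\sum_az_a\le k$ by a tree of adders. The standard conversion gives a 3-CNF formula of size $O(n\Delta)$, which is satisfiable exactly when the instance has a solution with at most $k$ nonempty classes. The total time is
\[n^{O(n^{1-\varepsilon})}\cdot2^{O(n^{(1+\varepsilon)(1-\varepsilon)})}=2^{O(n^{1-\varepsilon^2})}.\qedhere\]
\end{proof}

\end{document}
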